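\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{^{\top}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}

\title{Strategic Stability in Bimatrix Games of Fixed Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the complexity of finding a strategically stable
equilibrium of a bimatrix game $(A,B)$ depends on the rank of $A+B$.
(1)~A proper equilibrium of any rank-1 game can be computed in
polynomial time.
(2)~In a rank-1 game, an equilibrium component withstands all payoff
perturbations if and only if it withstands two explicit zero-sum
perturbations, and if and only if its index is nonzero.
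(3)~If a rank-1 game has finitely many equilibrium payoffs, then such a
component, and a proper equilibrium in it, can be found in polynomial
time.
(4)~Without that assumption, finding an equilibrium in a stable
component is NP-equivalent, and recognizing a stable component is
complete for $\mathrm{P}^{\mathrm{NP}}$.
(5)~From rank~2 on, finding an equilibrium in a stable component is
PSPACE-complete.
The lower bounds hold simultaneously for hyperstability, essentiality,
Mertens stability, and stability under perturbations that preserve
$A+B$.
\end{abstract}

\section{Introduction}

A game may have many Nash equilibria, some of which vanish after an
arbitrarily small change of the payoffs or a small chance of mistakes.
Refinements are meant to discard these.
Two of the strongest refinements that always exist are the proper
equilibria of Myerson (1978) and the strategically stable components of
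Kohlberg and Mertens (1986).
For bimatrix games, Wilson (1992) and Jansen and Vermeulen (2001) gave
algorithms for versions of stability, without a polynomial bound on the
running time.

Such a bound can only be expected for games where finding some
equilibrium is easy.
The rank of a game $(A,B)$, defined by Kannan and Theobald (2010) as
the rank of $A+B$, identifies such games.
Rank~0 means zero-sum, where there is a single component and nothing to
select.
Adsul, Garg, Mehta, Sohoni, and von Stengel (2021), cited below as
AGMSS, showed that a rank-1 game can have exponentially many isolated
equilibria, and that binary search finds one equilibrium in polynomial
time.
In their Section~9, they consider components that are stable under
perturbations that preserve $A+B$, and propose their computation as a
research problem.

We settle the complexity of this problem for every rank, and with the
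same proofs that of the classical stability concepts.
The task is to find an equilibrium that lies in a stable component.
\begin{center}
\begin{tabular}{lll}
\hline
rank 1, finitely many equilibrium payoffs & polynomial time
 & Theorem~\ref{t-find}\\
rank 1 & NP-equivalent & Theorem~\ref{t-hard1}\\
rank 2 or higher & PSPACE-complete & Theorem~\ref{t-hard2}\\
\hline
\end{tabular}
\end{center}
Here NP-equivalent means that the task and the satisfiability problem
can each be solved in polynomial time with an oracle for the other.
Properness, on the other hand, can be had in polynomial time for all
rank-1 games (Theorem~\ref{t-proper}), which strengthens the main
algorithmic result of AGMSS.
All of this concerns degenerate games, such as those that arise from
game trees, because in a nondegenerate game every equilibrium is
stable.

Proper equilibria were known to be computable in polynomial time for
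zero-sum games (Miltersen and S{\o}rensen, 2006), and within the class
PPAD for bimatrix games (S{\o}rensen, 2012).
We combine the permutahedra used by Kohlberg and Mertens and by
S{\o}rensen with binary search over polytopes, as in Garg, Jiang, and
Mehta (2011).
We replace an infinitesimal by a small rational number, as in Farina
and Gatti (2017).
The closest published lower bound that we know is due to Goldberg,
Papadimitriou, and Savani (2013).
They show that it is PSPACE-complete to find the particular equilibria
selected by certain homotopy methods.
Our lower bounds allow any stable component as an answer.
They use the simulation of a circuit by a linear program, with which
Mehta (2018) proved PPAD-hardness for rank~3.
(AGMSS report a claim of PPAD-hardness for rank~2, which we do not use.)

Section~\ref{s-prelim} defines the stability concepts.
Section~\ref{s-stable} characterizes the stable components of a rank-1
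game.
The algorithms are given in Sections~\ref{s-proper} and~\ref{s-search}.
Section~\ref{s-circuit} turns piecewise linear maps on $\R^r$ into
games of rank~$r$.
This yields the lower bounds for rank~1 in Section~\ref{s-hard1} and
for rank~2 in Section~\ref{s-hard2}.
Section~\ref{s-concl} lists what remains open.

\section{Bimatrix games, stability, and the index}
\label{s-prelim}

This section fixes the notation and states the facts that we take from
the literature.

Vectors are columns, $\one$ is an all-one vector, $e_k$ is a unit
vector, and $\|\cdot\|$ is the maximum norm.
We abbreviate linear program as LP.
In an $m\times n$ game $(A,B)$, the simplices of mixed strategies are
$X$ and $Y$.
The Nash equilibria form a finite union of polytopes in $X\times Y$,
whose connected components are the \emph{components} of the game.
Inputs to algorithms are rational numbers in binary.

\begin{definition}
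A component $C$ \emph{withstands} a family of perturbations if for
every neighborhood $U$ of $C$, every sufficiently small perturbation in
the family gives a game with an equilibrium in~$U$.
The component is
\begin{itemize}
\item[\rm(a)] \emph{essential} if it withstands all perturbations of
$A$ and $B$;
\item[\rm(b)] \emph{sum-stable} if it withstands all perturbations
$(A+\Delta,B-\Delta)$;
\item[\rm(c)] \emph{tremble-stable} if it withstands all restrictions
of the strategies to $x\ge\xi$ and $y\ge\zeta$, where $\xi,\zeta\ge0$.
\end{itemize}
It is \emph{weakly stable} if it is sum-stable or tremble-stable.
\end{definition}

By compactness, it makes no difference in (c) whether $\xi$ and $\zeta$
are required to be positive.
A component is therefore tremble-stable if it contains a stable set in
the sense of Kohlberg and Mertens (1986) or of Mertens (1989).

Let $U$ be open in $X\times Y$, with no equilibrium of the game $G$ on
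its relative boundary.
The fixed point index defines an integer $\ind(G,U)$ (Ritzberger, 1994;
Govindan and Wilson, 1997).
The \emph{index} of a component is that of a small neighborhood.
We use three standard properties.
\begin{itemize}
\item[(I1)] $\ind(G,U)$ is the sum of the indices of the components
in~$U$.
\item[(I2)] $\ind(G,X\times Y)=1$.
\item[(I3)] $\ind(G,U)$ stays constant when the payoffs change
continuously, as long as no equilibrium appears on the boundary of~$U$.
\end{itemize}
Thus every game has a component of nonzero index, and such a component
is essential.
It is also hyperstable (Govindan and Wilson, 2005) and contains a
Mertens-stable set (Demichelis and Ritzberger, 2003).

By a \emph{stability concept} we mean any property of components that
follows from nonzero index and implies weak stability.
This includes nonzero index itself, hyperstability, (a), (b), (c), and
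containing a Mertens-stable set.

We use ``rank $r$'' to mean rank at most $r$, so that $B=-A+ab\T$ with
$a\in\R^{m\times r}$ and $b\in\R^{n\times r}$.
For $\lambda\in\R^r$, let $\Gamma(\lambda)$ be the zero-sum game with
payoffs $A-\one(b\lambda)\T$ to player~1.
Its polytopes of optimal strategies are $X(\lambda)$ and $Y(\lambda)$.
In particular, $X(\lambda)$ consists of the $x$ in $X$ that minimize
\begin{equation}
\label{g}
g(x,\lambda)=\max_j\,(b\lambda-A\T x)_j\,.
\end{equation}
Let $\phi(\lambda)$ be the minimum, and let
\[
Z=\{\lambda\in\R^r\mid a\T x=\lambda
\text{ for some }x\in X(\lambda)\}.
\]
Part (a) of the next lemma is the rank reduction of AGMSS (Lemma~6).

\begin{lemma}
\label{l-param}
{\rm(a)} A pair $(x,y)$ with $a\T x=\lambda$ is an equilibrium of
$(A,-A+ab\T)$ if and only if it lies in $X(\lambda)\times Y(\lambda)$.
Player~2 then receives $\phi(\lambda)$.

{\rm(b)} The map $(x,y)\mapsto a\T x$ gives a bijection between the
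components of the game and the connected components of~$Z$.
\end{lemma}

\begin{proof}
The row payoffs against $y$ in the given game and in $\Gamma(\lambda)$
differ by a constant.
The column payoffs against $x$ are $b\lambda-A\T x$ in both.
This shows (a).

So the map sends the compact set of equilibria onto $Z$, with convex
fibers.
Suppose the preimage of a connected component of $Z$ were split into
two disjoint nonempty closed sets.
Each fiber would lie in one of them, and their images would split that
component.
\end{proof}

\section{Stable components of a rank-1 game}
\label{s-stable}

In general, an essential component can have index zero (Hauk and
Hurkens, 2002).
We show that this cannot happen for rank~1, where the index is
determined by two signs.
Let $r=1$ in this and the next two sections.

By LP duality, $\phi$ is the maximum of finitely many affine functions
whose coefficients have polynomial bit size.
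Call a maximal interval $I$ on which $\phi$ equals one affine function
$\ell$ a \emph{piece}.
Since $\phi\ge\ell$ with equality exactly on $I$, we have
\begin{equation}
\label{piece}
\{(\lambda,x)\mid\lambda\in I,\ x\in X(\lambda)\}
=\{(\lambda,x)\in\R\times X\mid
b\lambda-A\T x\le\one\ell(\lambda)\}.
\end{equation}
This is a polyhedron, so $Z\cap I$ is empty or a compact interval.
Hence $Z$ is a finite union of disjoint compact intervals, possibly
points, one for each component.
The open intervals that make up $\R\setminus Z$ are the \emph{gaps}.

For $\lambda\notin Z$, the number $a\T x-\lambda$ has the same sign
$\sigma(\lambda)\in\{1,-1\}$ for all $x$ in the convex set
$X(\lambda)$.
By convexity of (\ref{piece}), $\sigma$ is constant on the intersection
of a gap and a piece.
Consecutive pieces share an endpoint, so $\sigma$ is constant on each
gap.
It is $1$ for $\lambda<\min_i a_i$ and $-1$ for $\lambda>\max_i a_i$.

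\begin{lemma}
\label{l-index}
Let $C$ be a component with interval $J$, and let $\alpha$ and $\beta$
lie in the gaps immediately to the left and right of~$J$.
Then the index of $C$ is $(\sigma(\alpha)-\sigma(\beta))/2$.
\end{lemma}

\begin{proof}
For $\gamma\notin Z$, let $U_\gamma=\{(x,y)\mid a\T x<\gamma\}$.
For $0\le t\le1$, let $G_t$ be the game with $a$ replaced by
$a_t=(1-t)a+t\gamma\one$.
On the boundary of $U_\gamma$ we have $a_t\T x=a\T x=\gamma$.
An equilibrium of $G_t$ there would imply $\gamma\in Z$ by
Lemma~\ref{l-param}.
So $\ind(G_0,U_\gamma)=\ind(G_1,U_\gamma)$ by (I3).

The equilibria of $G_1$ are $X(\gamma)\times Y(\gamma)$.
All of them lie in $U_\gamma$ if $\sigma(\gamma)=-1$, and none does if
$\sigma(\gamma)=1$.
By (I1) and (I2), $\ind(G_0,U_\gamma)=(1-\sigma(\gamma))/2$.
The index of $C$ is $\ind(G_0,U_\beta)-\ind(G_0,U_\alpha)$.
\end{proof}

\begin{theorem}
\label{t-char}
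Let $C$ be a component of the rank-1 game $(A,B)=(A,-A+ab\T)$, and let
$\Delta=a\one\T-\one b\T$.
These conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $C$ has nonzero index;
\item[\rm(b)] $C$ is essential;
\item[\rm(c)] $C$ is sum-stable;
\item[\rm(d)] $C$ withstands the perturbations
$(A+\eps\Delta,B-\eps\Delta)$ for $\eps$ of either sign.
\end{itemize}
\end{theorem}

\begin{proof}
Each condition implies the next, so we show that (d) fails if the index
is zero.
With $\alpha,\beta$ as in Lemma~\ref{l-index}, suppose first that
$\sigma(\alpha)=\sigma(\beta)=1$.
Then
\begin{equation}
\label{above}
\text{for every }\mu\in[\alpha,\beta]
\text{ there is some }x^*\in X(\mu)\text{ with }a\T x^*\ge\mu.
\end{equation}
Let $\eps>0$, let $(x,y)$ be an equilibrium of the perturbed game, and
let $\mu=a\T x+\eps$.
Lemma~\ref{l-param} applies to that game with the same $a$ and $b$.
It shows that $x$ is optimal in the zero-sum game with matrix
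$A-\one\mu b\T+\eps a\one\T$.
That is, $x$ minimizes $g(x,\mu)-\eps a\T x$.
For every $x^*\in X(\mu)$ this gives
\[
\eps(a\T x-a\T x^*)\ge g(x,\mu)-g(x^*,\mu)\ge0,
\]
so $a\T x^*\le a\T x<\mu$.
By (\ref{above}), $a\T x+\eps\notin[\alpha,\beta]$.
Because $J$ is in the interior of $[\alpha,\beta]$, some neighborhood
of $C$ has no perturbed equilibrium for any small $\eps>0$.
If $\sigma(\alpha)=\sigma(\beta)=-1$, the same argument applies with
$\eps<0$.
\end{proof}

As an example, let $a\T=(2,-\frac12)$ and $b\T=(1,-1)$, and
\[
A=\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad
B=\begin{bmatrix}1&-2\\-\frac12&-\frac12\end{bmatrix},\qquad
\Delta=\begin{bmatrix}1&3\\-\frac32&\frac12\end{bmatrix}.
\]
Here $Z=\{-\frac12,2\}$, and the three gaps have signs $1,1,-1$.
The component for $\lambda=2$ is the top left cell and has index~1.
The component for $\lambda=-\frac12$ pairs the second row with any $y$
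such that $y_2\ge\frac12$, and has index~0.
It disappears for small $\eps>0$, because the first column of
$B-\eps\Delta$ is then strictly dominant.

\section{Finding a proper equilibrium of a rank-1 game}
\label{s-proper}

A completely mixed strategy pair is \emph{$\eps$-proper} if, whenever
one pure strategy of a player earns less than another, its probability
is at most $\eps$ times that of the other.
A \emph{proper equilibrium} is a limit of $\eps$-proper pairs as
$\eps\to0$.
We find one in any prescribed parameter interval on which $\sigma$
changes from $1$ to $-1$.

\begin{theorem}
\label{t-proper}
Given a rank-1 game and rationals $\alpha<\beta$ outside $Z$ with
$\sigma(\alpha)=1$ and $\sigma(\beta)=-1$, a proper equilibrium $(x,y)$
with $\alpha<a\T x<\beta$ can be computed in polynomial time.
In particular, a proper equilibrium of any rank-1 game can be computed
in polynomial time.
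\end{theorem}

\begin{proof}
The second claim follows from the first with $\alpha=\min_ia_i-1$ and
$\beta=\max_ia_i+1$.

For $0<\eps<1$, let $X_\eps$ be the convex hull of all permutations of
the probability vector proportional to $(\eps,\eps^2,\ldots,\eps^m)$.
Define $Y_\eps$ in the same way.
Let $\Gamma_\eps(\lambda)$ be the zero-sum game $\Gamma(\lambda)$
restricted to $X_\eps\times Y_\eps$.
An optimal permutation orders the probabilities like the payoffs.
Hence an equilibrium of $\Gamma_\eps(\lambda)$ with $a\T x=\lambda$ is
$\eps$-proper for the given game.

\emph{Linear systems.}
A vector $x$ is in $X_\eps$ if and only if there is a doubly stochastic
matrix $P$ with $x_i\sum_k\eps^k=\sum_kP_{ik}\eps^k$ for all~$i$.
By duality for the assignment problem, this $x$ is a best response
to $y$ if and only if there are $u,v\in\R^m$ such that for all $i,k$
\begin{equation}
\label{assign}
u_i+v_k\ge\eps^k(Ay)_i\,,\qquad
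\text{with equality or with }P_{ik}=0.
\end{equation}
There are analogous conditions for $y$, with payoffs
$b\lambda-A\T x$.
A \emph{pattern} chooses one of the two alternatives in (\ref{assign})
for each pair of indices and each player.
Each pattern gives a system that is linear in all variables,
including~$\lambda$.
Together these systems describe the equilibria of all games
$\Gamma_\eps(\lambda)$.
We extend each system in three ways, by
\[
\text{(i) }\lambda=\alpha,\ a\T x\le\alpha;\qquad
\text{(ii) }\lambda=\beta,\ a\T x\ge\beta;\qquad
\text{(iii) }\alpha\le\lambda\le\beta,\ a\T x=\lambda.
\]

\emph{Choice of $\eps$.}
Write each extended system as $M(\eps)z=q(\eps)$, $z\ge0$, with integer
polynomials as entries.
All minors of $[M(\eps)\;q(\eps)]$ are integer polynomials of
polynomially bounded degree.
Expanding the determinants gives an explicit bound $H$ of polynomial
bit size on the absolute values of their coefficients, valid for all
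patterns.
Let $\eps_0=1/(H+2)$.
On $(0,\eps_0]$, the lowest term of a nonzero minor outweighs all its
other terms, so each minor has constant sign.
These signs determine the ranks and, by Cramer's rule, the feasible
bases.
Each system therefore has the same feasible bases for all $\eps$ in
$(0,\eps_0]$.

If a system of type (i) were feasible at $\eps_0$, it would be feasible
for arbitrarily small~$\eps$.
A limit point of the pairs $(x,y)$ would be an equilibrium of
$\Gamma(\alpha)$ with $a\T x\le\alpha$, contrary to $\sigma(\alpha)=1$.
Type (ii) is infeasible for the same reason.

\emph{Binary search at $\eps_0$.}
Define $Z'$ and $\sigma'$ on $[\alpha,\beta]$ like $Z$ and $\sigma$,
but for the games $\Gamma_{\eps_0}(\lambda)$.
We have just shown $\alpha,\beta\notin Z'$, with $\sigma'(\alpha)=1$
and $\sigma'(\beta)=-1$.
The sets of optimal strategies are convex and have a closed graph, so
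the sets where $\sigma'=1$ and where $\sigma'=-1$ are relatively open.
Hence $Z'$ has a point between any two points of opposite sign.
For rational $\lambda$, the optimal strategies of
$\Gamma_{\eps_0}(\lambda)$ are the solutions of an LP of polynomial
size.
Minimizing and maximizing $a\T x$ over them decides if $\lambda\in Z'$,
and otherwise gives $\sigma'(\lambda)$.

The set $Z'$ is the union of the projections of the systems of type
(iii).
These are closed intervals whose endpoints have denominators at most
$2^{p'}$, for some polynomially bounded~$p'$.
Bisect $[\alpha,\beta]$, keeping opposite signs at the ends, until a
midpoint is in $Z'$ or the length is less than $2^{-2p'}$.
In the latter case, the remaining interval contains an endpoint of an
interval of $Z'$.
This is its only fraction with denominator at most $2^{p'}$, and is
found by continued fractions (Schrijver, 1986, Chapter~6).
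In either case we have some $\lambda\in Z'$.
Further LPs give an equilibrium with $a\T x=\lambda$ and the variables
in (\ref{assign}), and thus a feasible system of type (iii).

\emph{The limit.}
Compute a feasible basis of that system at $\eps_0$.
Its basic solution is a rational function of $\eps$ that is feasible on
all of $(0,\eps_0]$.
The numerators and denominators are minors and can be computed by
interpolation.
The resulting pair $(x(\eps),y(\eps))$ is $\eps$-proper and bounded.
It therefore has a limit as $\eps\to0$, which is read off from the
lowest terms.
The limit is a proper equilibrium with $a\T x\in[\alpha,\beta]\cap Z$,
and $\alpha,\beta\notin Z$.
\end{proof}

\section{Finding a stable component by binary search}
\label{s-search}

A search for just one equilibrium can stop at the first point of $Z$
that it meets.
To find a stable component, we walk from that point to both ends of its
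interval, and resume the search if the two adjacent gaps have the same
sign.
The cost of the walk is measured by the \emph{width} $w$ of the game.
This is the largest number of pieces that meet one interval of $Z$ in
more than one point.

\begin{theorem}
\label{t-find}
For a rank-1 game, one can compute rationals $\alpha<\beta$ such that
the equilibria with $\alpha<a\T x<\beta$ form a single component of
index~$1$, together with a proper equilibrium in that component,
\begin{itemize}
\item[\rm(a)] in time polynomial in the input size and $w$;
\item[\rm(b)] in polynomial time if player~2 has only finitely many
equilibrium payoffs;
\item[\rm(c)] in polynomial time with an NP oracle.
\end{itemize}
\end{theorem}

\begin{proof}
The endpoints of the intervals $Z\cap I$ are optima of LPs over
(\ref{piece}).
Their denominators are thus less than $2^p$ for a polynomially
bounded~$p$.
Let $\eta=2^{-2p}$, and call the integer multiples of $\eta$
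\emph{grid points}.
Distinct endpoints differ by more than $\eta$, so every gap contains a
grid point.
As in the previous proof, LPs decide if a rational number is in $Z$ and
otherwise give its sign.

We maintain grid points $\alpha<\beta$ with $\sigma(\alpha)=1$ and
$\sigma(\beta)=-1$, starting just below $\min_ia_i$ and just above
$\max_ia_i$.
While $\beta-\alpha>\eta$, take a grid point $\gamma$ nearest to the
midpoint and proceed as follows.
\begin{itemize}
\item[1.] If $\gamma\notin Z$, let $\gamma$ replace whichever of
$\alpha,\beta$ has the same sign.
\item[2.] If $\gamma$ is in an interval $J$ of $Z$, compute the largest
grid point $\alpha'$ below $J$ and the smallest grid point $\beta'$
above~$J$.
If $\sigma(\alpha')=-1$, replace $\beta$ by $\alpha'$.
Otherwise, if $\sigma(\beta')=1$, replace $\alpha$ by $\beta'$.
Otherwise, stop and return $(\alpha',\beta')$.
\end{itemize}
In step~2, $\alpha\le\alpha'<\gamma<\beta'\le\beta$, and $\alpha'$ and
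$\beta'$ lie in the gaps next to~$J$.
Each round that does not stop keeps the invariant and multiplies
$\beta-\alpha$ by at most $2/3$.
So there are polynomially many rounds.
If the loop ends with $\beta-\alpha=\eta$, then $[\alpha,\beta]$
contains a point of $Z$ and at most one endpoint, and hence exactly one
point of~$Z$.
Either way we have isolated one component, which has index~1 by
Lemma~\ref{l-index}.
Theorem~\ref{t-proper} gives a proper equilibrium in it.
It remains to compute $\beta'$, and symmetrically $\alpha'$.

For (a), start with $\lambda=\gamma$.
The value and right derivative of $\phi$ at $\lambda$ are optima of LPs
(Adler and Monteiro, 1992; AGMSS, Section~4).
They give the function $\ell$ for the piece $I$ that contains $\lambda$
and extends to its right.
Compute $\lambda'=\max(Z\cap I)$ from (\ref{piece}).
If $\lambda'=\lambda$, then $\lambda=\max J$.
Otherwise $[\lambda,\lambda']\subseteq J$, and we repeat with
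$\lambda'$.
Each advance uses a new piece that meets $J$ in more than one point, so
there are at most $w$ of them.

For (b), Lemma~\ref{l-param} shows that $\phi$ takes finitely many
values on $Z$.
A piece that meets $Z$ in more than one point must then have slope
zero.
The convex function $\phi$ has at most one such piece, so $w\le1$.

For (c), note that $\beta'$ is the smallest grid point above $\gamma$
that is not in~$Z$.
Whether $(\gamma,t]$ contains such a grid point is a question in NP, so
binary search on $t$ finds~$\beta'$.
\end{proof}

\section{Games from circuits}
\label{s-circuit}

The lower bounds rest on two lemmas.
The first represents the zeros of a map on $\R^r$ as the equilibria of
a game of rank~$r$, and translates weak stability.
The second provides the maps.
Throughout, $r\in\{1,2\}$.

A \emph{linear circuit} with input $\lambda\in\R^r$ computes values
\begin{equation}
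\label{gate}
z_i=\max\{0,L_i(z_1,\ldots,z_{i-1},\lambda)\}\qquad(1\le i\le N),
\end{equation}
where each $L_i$ is affine with rational coefficients.
Its output is $O(z)$ for a rational linear map~$O$.
Such circuits can form constants, affine combinations, maxima, and
minima.
They can therefore \emph{clamp} a number to an interval, that is,
replace it by the nearest point of the interval.

Call a connected component $S$ of the zero set of $f:\R^r\to\R^r$
\emph{robust} if for each of the $2r$ vectors $d=\pm e_k$, every
neighborhood of $S$ has a point where $f$ is a positive multiple
of~$d$.

\begin{lemma}
\label{l-game}
Let a linear circuit for $f:\R^r\to[-1,1]^r$ and an integer $R\ge3$ be
given, such that $\lambda_kf_k(\lambda)<0$ whenever
$|\lambda_k|\ge R-2$.
In polynomial time one can construct a game of rank~$r$ with the
following properties.
\begin{itemize}
\item[\rm(a)] $Z$ is the zero set of $f$.
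If $\|\lambda\|\le R-1$ and $x\in X(\lambda)$, then
$a\T x=\lambda+f(\lambda)$.
\item[\rm(b)] Every weakly stable component corresponds to a robust
component of~$Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F(\lambda)$ be $\lambda+f(\lambda)$ with each coordinate clamped
to $[-R,R]$.
By the sign condition, no fixed point of $F$ has a coordinate $\pm R$,
and the fixed points of $F$ are the zeros of~$f$.
They satisfy $\|\lambda\|<R-2$, and $F(\lambda)=\lambda+f(\lambda)$
holds for $\|\lambda\|\le R-1$.

Take a circuit (\ref{gate}) for $F$, and let $z^*(\lambda)$ be its
vector of values.
Let the integer $D\ge1$ bound the sum of the absolute values of the
coefficients of each $L_i$, including the constant term.
Put
\[
c_i=(2D+1)^{N-i},\qquad K=2\sum_ic_i\,,\qquad
K'=KD(R+2)+1,\qquad T=2N(R+2)D^N.
\]
Player~1 has rows $0,1,\ldots,N$.
We identify a mixed strategy $x$ with $z=T(x_1,\ldots,x_N)$, so that
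every affine function of $z$ is a linear function of~$x$.
Define $a$ by $a\T x=O(z)$.
Define $A$ and $b$ by letting the entries of $b\lambda-A\T x$, one for
each column, be
\[
c\T z,\qquad
c\T z+K(L_i(z,\lambda)-z_i)\quad(1\le i\le N),\qquad
c\T z+K'(\pm O_k(z)-R)\quad(1\le k\le r).
\]
Let $B=-A+ab\T$.

\emph{Claim 1. If $\|\lambda\|\le R+2$, then $X(\lambda)$ consists only
of $z^*=z^*(\lambda)$, which has $x_0\ge\frac12$.}

By induction $z_i^*\le(R+2)D^i$, so $z^*$ is a mixed strategy with
$x_0\ge\frac12$.
Since $\|O(z^*)\|\le R$, the function $g$ in (\ref{g}) has the value
$c\T z^*$ there.
For any $z\ge0$, let $h=z-z^*$ and
$\nu=\max\{0,\max_i(L_i(z,\lambda)-z_i)\}$.
Then $z_i\ge\max\{0,L_i(z,\lambda)\}-\nu$, so
$h_i\ge-D\sum_{j<i}|h_j|-\nu$, and therefore
\[
h_i\ge|h_i|-2D\sum_{j<i}|h_j|-2\nu.
\]
Multiply by $c_i$ and sum, using $c_j-2D\sum_{i>j}c_i=1$.
This gives
\[
g(x,\lambda)\ge c\T z+K\nu\ge c\T z^*+\sum_j|h_j|,
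\]
which proves the claim.

\emph{Claim 2. Let $\|\delta\|\le1$ and $0\le\theta\le\frac12$.
Suppose that $x$ minimizes $g(\cdot,\lambda)$ on $X$ subject to
$x_0\ge\theta$, and that $\lambda=a\T x+\delta$.
Then $\lambda=F(\lambda)+\delta$.}

Let $t=\|a\T x\|-R$.
If $t\ge1$, then $g(x,\lambda)\ge K't$, whereas the value of $g$ for
the pure strategy $0$ is at most $KD(R+t+1)\le KD(R+2)t<K't$.
So $t<1$ and $\|\lambda\|\le R+2$.
By Claim~1, $z=z^*(\lambda)$ and $a\T x=F(\lambda)$.

Claim~1, and Claim~2 with $\delta=0$ and $\theta=0$, prove (a).

To deal with trembles, add one row for each $d=\pm e_k$.
Its row of $A$ is row~$0$ minus $\one\T$, and its row of $a$ is $d\T$.
Extend $B$ so that $B=-A+ab\T$ still holds.
The new rows are strictly dominated, also in each $\Gamma(\lambda)$, so
(a) is unaffected.

For (b), fix $d=\pm e_k$ and $0<\theta\le\frac12$, and let
$\delta=\theta d$.
First consider the perturbation $(A+\Delta,B-\Delta)$ with
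$\Delta=-\one(b\delta)\T$.
By Lemma~\ref{l-param}, its equilibria satisfy $x\in X(\lambda)$ for
$\lambda=a\T x+\delta$.
So $\lambda=F(\lambda)+\delta$ by Claim~2.

Next consider the tremble that requires probability at least $\theta$
on the new row for $d$, and nothing else.
In an equilibrium $(x,y)$, that row has probability exactly $\theta$
and the other new rows are unused.
Let $\bar x$ be $x$ with this probability moved to row~$0$, and let
$\lambda=a\T x$.
Row $0$ of $a$ is zero, so $\lambda=a\T\bar x+\delta$.
Also $A\T x=A\T\bar x-\theta\one$.
Hence $(\bar x,y)$ is an equilibrium of $\Gamma(\lambda)$ restricted to
$\bar x_0\ge\theta$, and Claim~2 again gives
$\lambda=F(\lambda)+\delta$.

If a component is weakly stable, then one of these two perturbations
yields such points $\lambda$ arbitrarily close to the corresponding
component of $Z$, as $\theta\to0$.
There the equation says $f(\lambda)=-\theta d$.
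As $d$ was arbitrary, that component of $Z$ is robust.
\end{proof}

Given a rational zero of $f$, an equilibrium that belongs to it is
found by solving $\Gamma(\lambda)$.

The \emph{cell} of an integer point in $\R^r$ is the closed unit cube
centered at that point.
For a set $E$ of integer points, let $[E]$ be the union of their cells.
Let $d_E(\lambda)$ be the minimum of $\frac14$ and the distance from
$\lambda$ to $[E]$ in the maximum norm.
A continuous circuit cannot extract binary digits everywhere, a
difficulty known from Daskalakis, Goldberg, and Papadimitriou (2009).
The function $d_E$ can nevertheless be computed exactly.

\begin{lemma}
\label{l-grid}
From a Boolean circuit that decides membership in
$E\subseteq\{0,\ldots,2^{q+1}-1\}^r$, a linear circuit for $d_E$ can be
constructed in polynomial time.
\end{lemma}

\begin{proof}
Split $E$ according to the parities $\pi\in\{0,1\}^r$ of the
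coordinates.
Then $d_E$ is the minimum of the functions for the $2^r$ parts.
So assume that all points of $E$ lie in
$\Lambda=\pi+2\{0,\ldots,2^q-1\}^r$.

The distance $\rho$ from $\lambda$ to $\Lambda$ is computed
coordinatewise.
Let $t=(\lambda_k-\pi_k)/2$.
The distance from $t$ to $\{0,\ldots,2^j-1\}$ equals the distance from
$\min\{t,2^j-1-t\}$ to $\{0,\ldots,2^{j-1}-1\}$.
After $q$ such steps it is an absolute value.

Starting again from $t=(\lambda_k-\pi_k)/2$, do the following for
$i=q-1,\ldots,0$.
Let $\beta_i$ be $4(t-2^i)+\frac52$ clamped to $[0,1]$, and subtract
$2^i\beta_i$ from~$t$.
If $\rho\le\frac34$, then the initial $t$ is within $\frac38$ of an
integer in $\{0,\ldots,2^q-1\}$, and the $\beta_i$ are exactly its
binary digits.
Feed these digits and $\pi$ into the Boolean circuit, with AND, OR, NOT
evaluated as minimum, maximum, and $1-(\cdot)$.
Call the result $\chi$.
Then
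\[
d_E(\lambda)=\min\bigl\{\tfrac14,\,
\max\{0,\ \rho-\tfrac12,\ 1-\chi\}\bigr\}.
\]
Indeed, both sides are $\frac14$ if $\rho\ge\frac34$.
Otherwise $\chi$ says whether the nearest point of $\Lambda$ is in $E$,
and all other cells of $\Lambda$ have distance more than~$\frac14$.
\end{proof}

\section{The complexity of stability for rank 1}
\label{s-hard1}

We show that the oracle in Theorem~\ref{t-find}(c) is needed.
\emph{Recognizing} stability means deciding, for a game and one of its
equilibria, whether the component of that equilibrium is stable.

\begin{theorem}
\label{t-hard1}
Consider rank-1 games and any stability concept.
\begin{itemize}
\item[\rm(a)] Finding an equilibrium in a stable component is
NP-equivalent.
\item[\rm(b)] Recognizing stability is hard for
$\mathrm{P}^{\mathrm{NP}}$.
It is complete for that class for the concepts in
Theorem~\ref{t-char}.
\end{itemize}
\end{theorem}

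\begin{proof}
The upper bound in (a) is Theorem~\ref{t-find}(c).
For the one in (b), apply the last paragraph of that proof to
$\gamma=a\T x$ to find points in both adjacent gaps, and use
Lemma~\ref{l-index}.

For the lower bounds, let $E^+$ and $E^-$ be disjoint sets of even
integers in $[0,M]$, given by Boolean circuits, with $0\in E^+$ and
$M\in E^-$.
Call their elements positive and negative \emph{marks}.
Let $f$ be $d_{E^-}-d_{E^+}$, evaluated at $\lambda$ clamped to
$[0,M]$.
At distance less than $\frac34$ from a mark, $f$ has the sign of the
mark.
The zeros of $f$ form the intervals $[s+\frac34,s'-\frac34]$ between
consecutive marks $s<s'$.

Apply Lemma~\ref{l-game} with $R=M+2$.
If $s$ and $s'$ have opposite signs, the corresponding component has
nonzero index by Lemmas~\ref{l-game}(a) and~\ref{l-index}.
If they have equal signs, the interval is not robust, so the component
is not weakly stable.
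For every stability concept, the stable components are therefore
exactly those between marks of opposite signs.

We identify truth assignments to $q$ variables with integers $u$ in
$\{0,\ldots,2^q-1\}$.
For (a), let $\psi_0$ and $\psi_1$ be formulas, and let $M=2^{q+2}+2$.
Besides the marks $0$ and $M$, put a negative mark at $2u+2$ for each
$u$ that satisfies $\psi_0$.
Put a positive mark at $2^{q+1}+2u+2$ for each $u$ that
satisfies~$\psi_1$.
If only $\psi_0$ is satisfiable, the single sign change is to the left
of $M/2$.
If only $\psi_1$ is satisfiable, it is to the right of $M/2$.
Given an equilibrium in a stable component, select $\psi_0$ if
$a\T x<M/2$ and $\psi_1$ otherwise.
The selected formula is satisfiable whenever one of the two is.
As in Selman (1979), this decides satisfiability: substitute both values
for one variable, continue with the selected formula, and evaluate the
final constant.

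For (b), it is $\mathrm{P}^{\mathrm{NP}}$-complete to decide if the
largest satisfying assignment of a formula is odd (Krentel, 1988).
We can make $0$ a satisfying assignment without changing the answer.
Let $M=2^{q+1}+2$.
For each satisfying $u$, put a mark at $2u+2$, positive if $u$ is odd
and negative if $u$ is even.
The zero $M-1$ of $f$ lies between the last of these marks and the
negative mark~$M$.
Its component is stable if and only if the largest satisfying $u$ is
odd.
\end{proof}

\section{The complexity of stability for rank 2}
\label{s-hard2}

With two parameters, the zeros of $f$ can be the boundary between the
white and black cells of an exponentially large board.
We arrange that a component is robust only if it runs from the top of
the board to the bottom.
The board evaluates a quantified Boolean formula, and any one point of
such a component reveals the value.

The evaluation uses series and parallel connections, as in hardness
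proofs for reachability in grid graphs (see Allender et al., 2009).
Two cells \emph{touch} if they intersect, and are \emph{adjacent} if
they share a side.

\begin{lemma}
\label{l-net}
For each closed quantified Boolean formula $\Phi$ in prenex form, there
is a set $\mathcal N(\Phi)$ of cells in a rectangle that includes the
first and last columns, with these properties.
If $\Phi$ is true, a chain of adjacent cells of $\mathcal N(\Phi)$
joins the two columns.
If $\Phi$ is false, no chain of touching cells of $\mathcal N(\Phi)$
joins them.
The side lengths of the rectangle, and membership in
$\mathcal N(\Phi)$, are computable in polynomial time.
\end{lemma}

\begin{proof}
If there are no quantifiers, use one row of three cells, with the
middle cell included if and only if $\Phi$ is true.
Otherwise let $\Phi_0$ and $\Phi_1$ result from the two values of the
outermost variable.
Their rectangles have equal size.

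For a universal quantifier, put $\mathcal N(\Phi_0)$ and
$\mathcal N(\Phi_1)$ side by side.
Chains across both parts can be linked through the two full columns in
the middle, and a chain across the whole contains a chain across each
part.

For an existential quantifier, put one above the other, separated by a
row of which only the first and last cells are included.
A chain across either part crosses the whole.
Conversely, the inner cells of a shortest chain across the whole avoid
the first and last columns.
They therefore lie in one part, which is then crossed.

The side lengths depend only on the quantifiers.
Membership of a cell is decided by descending into the part that
contains it.
\end{proof}

\begin{theorem}
\label{t-hard2}
For any stability concept, finding an equilibrium in a stable component
is PSPACE-hard for games of rank~2, and can be done in polynomial space
for all bimatrix games.
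Recognizing stability is PSPACE-hard for games of rank~2, and is
PSPACE-complete if stability means nonzero index.
\end{theorem}

\begin{proof}
Deciding the truth of a quantified Boolean formula $\Phi$ is
PSPACE-complete (see Papadimitriou, 1994).
Let $\mathcal N(\Phi)$ have $W_1$ columns and $H_1$ rows, and let
$\mathcal N(\neg\Phi)$ have $W_2$ columns and $H_2$ rows.
Put $W=W_1+W_2+1$ and $H=H_1+H_2+2$.
Color the cells in columns $0,\ldots,W$ and rows $0,\ldots,H$, counted
from the bottom, as follows.
\begin{itemize}
\item Column $0$ is white, and column $W$ is black.
\item Columns $1,\ldots,W_1$ are black, except for a white copy of
$\mathcal N(\Phi)$ in rows $H_2+2,\ldots,H-1$.
\item Columns $W_1+1,\ldots,W-1$ are white, except for a black copy of
$\mathcal N(\neg\Phi)$ in rows $1,\ldots,H_2$.
\end{itemize}
Let $Q=[0,W]\times[0,H]$.
Let $f_1$ be $d_{\rm black}-d_{\rm white}$, evaluated at $\lambda$
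clamped to~$Q$.
Let $f_2(\lambda)$ be $\max\{0,-\lambda_2\}-\max\{0,\lambda_2-H\}$
clamped to $[-1,1]$.
By Lemmas~\ref{l-grid} and~\ref{l-net}, we can apply
Lemma~\ref{l-game} with $R=W+H+3$, which gives a game of rank~2.
Its set $Z$ consists of the points of $Q$ that lie in both a white and
a black cell.

Let $S$ be the component of $Z$ for a weakly stable component of the
game.
Since $S$ is robust, $f_2$ takes both signs arbitrarily close to it.
So $S$ meets both the top and the bottom side of~$Q$.
The only points of $Z$ on the top side have
$\lambda_1\in\{\frac12,\,W_1+\frac12,\,W-\frac12\}$.

Suppose $\Phi$ is true.
There is a chain of adjacent white cells that starts at $(0,H)$, goes
down column~$0$, crosses $\mathcal N(\Phi)$, and goes up column $W_1+1$
to $(W_1+1,H)$.
The polygonal path through their centers meets no black cell, and so
avoids~$S$.
Within $Q$, it separates the first two points of $Z$ on the top side
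from the bottom side.
Hence $S$ contains the third point,
\[
\lambda^*=(W-\tfrac12,\,H).
\]
The connected set $S$ is covered by black cells.
So it lies in the union of the black cells that are joined to column
$W$ by chains of touching black cells.
No such chain reaches column $W_1+1$, because it would have to cross
$\mathcal N(\neg\Phi)$, and $\neg\Phi$ is false.
Thus $\lambda_1>W_1+\frac12$ on all of~$S$.

If $\Phi$ is false, turn the board by $180^\circ$ and exchange the
colors.
This exchanges the roles of $\Phi$ and $\neg\Phi$, and the same
argument gives $\lambda_1<W_1+\frac12$ on all of $S$, in the original
coordinates.
So the first coordinate of $a\T x$, for any equilibrium in a stable
component, decides~$\Phi$.

For recognition, take an equilibrium with $a\T x=\lambda^*$.
If $\Phi$ is false, its component is not weakly stable.
If $\Phi$ is true, no other component is weakly stable, so its
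component has index~1 by (I1) and (I2).

It remains to compute the index of a component of an arbitrary bimatrix
game in polynomial space.
Prescribe for each pure strategy either that it is unused or that it is
a best response.
Each such choice defines a polytope of equilibria, and an LP decides if
two of these polytopes intersect.
Whether two equilibria are in the same component is thus a reachability
question in a graph of exponential size, which needs polynomial space
by Savitch's theorem.

Add a constant to make all payoffs positive.
Divide row $i$ of $A$ by $1+\eps^i$ and column $j$ of $B$ by
$1+\eps^j$.
For small $\eps>0$, this is the lexicographic perturbation, which gives
a nondegenerate game (von Stengel, 2002).
For a pair of supports, the lexicographic rule decides in polynomial
time if it carries a perturbed equilibrium, and gives its limit as
$\eps\to0$.
The index of that equilibrium is determined by the size of the supports
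and the signs of the corresponding minors of $A$ and $B$ (Shapley,
1974).
By (I1) and (I3), the index of a component is the sum of these indices
over all support pairs whose limit lies in the component; compare
Balthasar (2009).
The sum can be formed in polynomial space.
Trying all limits in turn finds one in a component of nonzero index.
\end{proof}

\section{Conclusions}
\label{s-concl}

For rank-1 games, the polynomial-time computation of an equilibrium
extends to properness.
It extends to strategic stability when there are finitely many
equilibrium payoffs, but not in general unless P${}={}$NP.
At rank~2, finding an equilibrium in a stable component is already as
hard as for arbitrary bimatrix games.
Several questions are not answered by these results.

Theorem~\ref{t-find} gives a component that contains a Mertens-stable
set, and a proper equilibrium in that component.
It does not give the stable set itself, and we do not claim that the
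proper equilibrium belongs to one.
Can a point of a Mertens-stable set be found within the same time
bounds?

Theorem~\ref{t-char} concerns payoff perturbations.
We have no such characterization of tremble-stable components, and for
recognizing them we have proved only lower bounds.

The hard games have a continuum of equilibrium payoffs.
For rank~1 this is unavoidable unless P${}={}$NP.
For rank~2 with finitely many equilibrium payoffs, each component of
$Z$ lies in a level set of the convex function~$\phi$.
This excludes our construction, and we do not know the complexity of
that case.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Adler, I., and R. D. C. Monteiro (1992).
A geometric view of parametric linear programming.
\emph{Algorithmica} 8, 161--176.

Adsul, B., J. Garg, R. Mehta, M. Sohoni, and B. von Stengel (2021).
Fast algorithms for rank-1 bimatrix games.
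\emph{Operations Research} 69, 613--631. arXiv:1812.04611.

Allender, E., D. A. M. Barrington, T. Chakraborty, S. Datta, and S. Roy
(2009). Planar and grid graph reachability problems.
\emph{Theory of Computing Systems} 45, 675--723.

Balthasar, A. (2009).
\emph{Geometry and Equilibria in Bimatrix Games}.
PhD thesis, London School of Economics.

Daskalakis, C., P. W. Goldberg, and C. H. Papadimitriou (2009).
The complexity of computing a Nash equilibrium.
\emph{SIAM Journal on Computing} 39, 195--259.

Demichelis, S., and K. Ritzberger (2003).
From evolutionary to strategic stability.
\emph{Journal of Economic Theory} 113, 51--75.

Farina, G., and N. Gatti (2017).
Extensive-form perfect equilibrium computation in two-player games.
\emph{Proc.\ AAAI}. arXiv:1611.05011.

Garg, J., A. X. Jiang, and R. Mehta (2011).
Bilinear games: polynomial time algorithms for rank based subclasses.
\emph{Proc.\ WINE}. arXiv:1109.6182.

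Goldberg, P. W., C. H. Papadimitriou, and R. Savani (2013).
The complexity of the homotopy method, equilibrium selection, and
Lemke--Howson solutions.
\emph{ACM Transactions on Economics and Computation} 1(2).

Govindan, S., and R. Wilson (1997).
Equivalence and invariance of the index and degree of Nash equilibria.
\emph{Games and Economic Behavior} 21, 56--61.

Govindan, S., and R. Wilson (2005). Essential equilibria.
\emph{Proceedings of the National Academy of Sciences} 102,
15706--15711.

Hauk, E., and S. Hurkens (2002).
On forward induction and evolutionary and strategic stability.
\emph{Journal of Economic Theory} 106, 66--90.

Jansen, M., and D. Vermeulen (2001).
On the computation of stable sets and strictly perfect equilibria.
\emph{Economic Theory} 17, 325--344.

Kannan, R., and T. Theobald (2010).
Games of fixed rank: a hierarchy of bimatrix games.
\emph{Economic Theory} 42, 157--173.

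Kohlberg, E., and J.-F. Mertens (1986).
On the strategic stability of equilibria.
\emph{Econometrica} 54, 1003--1037.

Krentel, M. W. (1988). The complexity of optimization problems.
\emph{Journal of Computer and System Sciences} 36, 490--509.

Mehta, R. (2018). Constant rank two-player games are PPAD-hard.
\emph{SIAM Journal on Computing} 47, 1858--1887.

Mertens, J.-F. (1989). Stable equilibria: a reformulation, Part~I.
\emph{Mathematics of Operations Research} 14, 575--625.

Miltersen, P. B., and T. B. S{\o}rensen (2006).
Computing proper equilibria of zero-sum games.
\emph{Proc.\ Computers and Games}.

Myerson, R. B. (1978). Refinements of the Nash equilibrium concept.
\emph{International Journal of Game Theory} 7, 73--80.

Papadimitriou, C. H. (1994). \emph{Computational Complexity}.
Addison-Wesley.

Ritzberger, K. (1994).
The theory of normal form games from the differentiable viewpoint.
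\emph{International Journal of Game Theory} 23, 207--236.

Schrijver, A. (1986).
\emph{Theory of Linear and Integer Programming}. Wiley.

Selman, A. L. (1979).
P-selective sets, tally languages, and the behavior of polynomial time
reducibilities on NP. \emph{Mathematical Systems Theory} 13, 55--65.

Shapley, L. S. (1974). A note on the Lemke--Howson algorithm.
\emph{Mathematical Programming Study} 1, 175--189.

S{\o}rensen, T. B. (2012).
Computing a proper equilibrium of a bimatrix game.
\emph{Proc.\ ACM EC}.

von Stengel, B. (2002). Computing equilibria for two-person games.
\emph{Handbook of Game Theory}, Vol.~3, Chapter~45.

Wilson, R. (1992). Computing simply stable equilibria.
\emph{Econometrica} 60, 1039--1070.

\endgroup
\end{document}
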